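\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}

\title[The $S$-adic conjecture and finite graphs]{An $S$-adic characterization of minimal subshifts with $1\le p(n+1)-p(n)\le K$, and the failure of the finite-state $S$-adic conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In [Discrete Math. Theor. Comput. Sci., 16 (2014) 233--286], J. Leroy described the minimal subshifts with $1\le p(n+1)-p(n)\le2$ by paths in a finite graph labelled by morphisms, subject to inequalities between lengths. We give such a description for every bound $K$, using two morphisms for each $K$. This provides a condition for the $S$-adic conjecture with $S$ finite. We then show that a finite graph alone is not enough. A finite automaton describes the class by growing directive words if and only if $K=1$. Moreover, there is a minimal subshift with $p(n+1)-p(n)\le4$ such that every finite automaton accepting one of its growing directive words also accepts a directive word of a subshift of non-linear complexity.
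\end{abstract}

\maketitle

\section{Introduction}

The \emph{complexity function} $p$ of a subshift counts its factors of each length. A minimal subshift is aperiodic exactly when $p(n+1)-p(n)\ge1$ for all $n$, and equality defines the \emph{Sturmian} subshifts~\cite{MH}. These are also the subshifts obtained from an infinite composition of the morphisms $(0\mapsto0,\ 1\mapsto10)$ and $(0\mapsto01,\ 1\mapsto1)$ in which both occur infinitely often. A subshift obtained in this way from a set $S$ of morphisms is \emph{$S$-adic}, and the sequence of morphisms is its \emph{directive word}.

The \emph{$S$-adic conjecture}, attributed to B. Host, asks for a condition $C$ such that linear complexity is equivalent to having a directive word over a finite set $S$ that satisfies $C$ (see~\cite{DLR}). Determining what kind of condition can work is part of the problem. The Sturmian case, the Arnoux-Rauzy case~\cite{AR} and the usual continued fraction algorithms~\cite{BD} suggest the most desirable answer: the directive word should be accepted by a finite automaton.

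By a theorem of J. Cassaigne~\cite{Cas96}, the aperiodic minimal subshifts of linear complexity form the union of the classes $\C_K$ defined by $1\le p(n+1)-p(n)\le K$. Using Rauzy graphs, S. Ferenczi~\cite{Fer} proved that they are $S$-adic with $S$ finite (see also~\cite{Ler12}). J. Leroy~\cite{Ler14} then characterized $\C_2$ with five morphisms. His condition consists of a finite graph together with some inequalities between lengths. F. Gheeraert and Leroy~\cite{GL} characterized minimal dendric subshifts by graphs with finitely many vertices. Finally, B. Espinoza~\cite{Esp} characterized all minimal subshifts of linear complexity. His theorem does not single out the classes $\C_K$, and it needs infinite sets of morphisms: he shows that his conditions cannot always be met with $S$ finite.

In this paper we first characterize $\C_K$ for every $K$ (Theorem~\ref{thm:char}). The condition consists of an explicit finite graph, a primitivity requirement and one rule comparing the lengths of images of letters. All labels are products of two morphisms (Proposition~\ref{prop:two}).

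Our main results show that the comparison of lengths cannot be replaced by an automaton, whatever finite set of morphisms is used. They concern \emph{growing} directive words, a requirement weaker than the usual ones of being everywhere growing or weakly primitive. For $K\ge2$, no finite automaton describes $\C_K$ (Theorem~\ref{thm:exact}). In particular, no enlargement of the graph of~\cite{Ler14} can absorb its inequalities. One could still hope for automata that generate all of $\C_K$ and, besides, only subshifts of linear complexity. This fails too, because of a single subshift of $\C_4$ (Theorem~\ref{thm:main}). Thus the finite-state form of the $S$-adic conjecture is false.

Several ingredients come from earlier work. Theorem~\ref{thm:char} develops the method of~\cite{AR,Fer,Ler12,Ler14}, from which we take segments, explosions and the graph of graphs. Lemma~\ref{lem:pump} is a quantitative form of the boundedness criterion for non-negative matrices of~\cite{MS,WS}. Carrying finite information along a directive word is a standard device; see~\cite{RS,BKV}. Powers whose exponents grow geometrically and are otherwise generic also appear in Espinoza's counterexample~\cite{Esp}. Non-characterization results for directive words subject to no condition are given in~\cite{Ric}.

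Section~\ref{sec:back} fixes the notation and Section~\ref{sec:char} characterizes $\C_K$. Section~\ref{sec:pump} proves a pumping lemma, which is applied to $\C_K$ in Section~\ref{sec:exact} and to linear complexity in Section~\ref{sec:main}.

\section{Backgrounds}\label{sec:back}

\subsection{Factor complexity and special factors}

Alphabets are finite and subshifts are two-sided. For a subshift $X$, let $p_X(n)$ be the number of its factors of length $n$ and put $s_X(n)=p_X(n+1)-p_X(n)$. For a factor $w$, let $\delta^+w$ and $\delta^-w$ be its numbers of right and left extensions by a letter. It is \emph{right special} if $\delta^+w\ge2$, \emph{left special} if $\delta^-w\ge2$, and \emph{bispecial} if it is both. Its \emph{bilateral order} $m(w)$ is the number of its two-sided extensions minus $\delta^+w+\delta^-w-1$. This vanishes unless $w$ is bispecial, and we have~\cite{Cas97}
\begin{equation}\label{eq:special}
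s_X(n)=\sum_{|w|=n}(\delta^+w-1),\qquad s_X(n+1)-s_X(n)=\sum_{|w|=n}m(w).
\end{equation}
We write $\C_K$ for the class of minimal subshifts with $1\le s_X(n)\le K$ for all $n\ge0$, up to renaming the letters. A minimal subshift has \emph{linear complexity}, meaning $p_X(n)=O(n)$, if and only if $s_X$ is bounded~\cite{Cas96}.

\subsection{Morphisms and $S$-adicity}

Morphisms are non-erasing unless stated otherwise. A \emph{directive word} is a sequence $\sigma=(\sigma_t:A_{t+1}^*\to A_t^*)_{t\in\N}$, and we put $\sigma_{[r,t)}=\sigma_r\cdots\sigma_{t-1}$. It \emph{generates} the subshift $X_\sigma$ of the sequences each of whose factors occurs in some $\sigma_{[0,t)}(a)$, $a\in A_t$. The subshift generated by $(\sigma_{t+i})_{i\in\N}$ is denoted by $X_\sigma^{(t)}$.

\begin{fact}[{\cite[Lemma 4.2]{BSTY}}]\label{fact:desub}
For $r\le t$, the subshift $X_\sigma^{(r)}$ consists of the shifts of the sequences $\sigma_{[r,t)}(z)$, $z\in X_\sigma^{(t)}$.
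\end{fact}

We call $\sigma$ \emph{growing} if the lengths $|\sigma_{[0,t)}(a)|$, for $t\in\N$ and $a$ occurring in $X_\sigma^{(t)}$, are unbounded. We call it \emph{weakly primitive} if for every $r$ there is $t>r$ such that each word $\sigma_{[r,t)}(a)$ contains all letters of $A_r$. A weakly primitive directive word of a non-empty subshift is growing, and the subshift is minimal.

\subsection{Finite-state conditions}

A \emph{finite-state condition} is a B\"uchi automaton reading directive words. That is, it is a finite directed graph with some initial and some accepting vertices, in which each vertex $q$ carries an alphabet $A_q$ and each edge $q\to q'$ is labelled by a morphism $A_{q'}^*\to A_q^*$. An infinite path is \emph{accepting} if it starts at an initial vertex and visits accepting vertices infinitely often. Its label is then \emph{accepted}. Over a finite set of morphisms, weak primitivity is a finite-state condition, and so is the conjunction of two finite-state conditions.

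A condition \emph{describes} a class if every accepted word generates a member of the class and every member has an accepted growing directive word. For instance, $\C_1$ is described by the condition recalled at the beginning of the introduction.

\section{$S$-adic characterization of $\C_K$}\label{sec:char}

\subsection{Shapes and explosions}

A \emph{shape} is a finite strongly connected directed multigraph $H$ in which each vertex is either a \emph{fork} (one incoming edge, at least two outgoing ones) or a \emph{join} (at least two incoming edges, one outgoing one). Its \emph{excess} $\chi(H)$ is the number of edges minus the number of vertices. A \emph{segment} is a non-empty path from a fork to the next fork. The \emph{stem} of a join is the path from it to the first fork. Counting degrees shows that $H$ has at most $\chi(H)$ forks, $\chi(H)$ joins and $2\chi(H)$ segments. A \emph{rose} is a shape with one join and one fork.

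Let $c$ be an edge from a join $l$ to a fork $r$. To \emph{explode} $l$, choose a set $E$ of pairs $(e,f)$, with $e$ entering $l$ and $f$ leaving $r$, in which every such $e$ and every such $f$ appears. Delete $l$, $c$ and $r$. Give each $e$ a new terminal vertex $e^+$ and each $f$ a new initial vertex $f^-$, and add an edge $e^+\to f^-$ for each $(e,f)\in E$. Distinct edges $c$ have no common vertex, so several joins can be exploded together. We call this operation an \emph{explosion} when the resulting graph is strongly connected and is not a cycle. Erasing the vertices with one incoming and one outgoing edge then gives a shape $H'$.

Paths of $H'$ project to paths of $H$. The vertices $e^+$ and $f^-$ are sent to $r$, the added edges to empty paths, each edge $e$ entering $l$ to $ec$, and the other edges to themselves. Forks are sent to forks. We define a morphism $\sigma$, whose letters are the segments and the joins, as follows.
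\begin{itemize}
\item For a segment $a$ of $H'$, the word $\sigma(a)$ is its projection, written as a product of segments of $H$.
\item A join $l'$ of $H'$ is either a join $l$ of $H$ or a vertex $f^-$ produced by exploding a join $l$. Its stem projects to a product of segments $a_1\cdots a_i$, $i\ge0$, preceded in the first case by the stem of $l$. We put $\sigma(l')=l\,a_1\cdots a_i$.
\end{itemize}

\subsection{Graph of graphs}

The vertices of $\G_K$ are the shapes of excess at most $K$, one in each isomorphism class. Its edges are the explosions between them, labelled by the morphisms just defined. This graph is finite.

\begin{theorem}\label{thm:char}
Let $K\ge1$. A subshift belongs to $\C_K$ if and only if it is generated by the restriction to segments of the label $(\sigma_t)_{t\in\N}$ of a path $H_0\to H_1\to\cdots$ in $\G_K$ such that $H_0$ is a rose and, for every $t$,
\begin{enumerate}
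\item[(L)] the joins exploded in $H_t$ are exactly the joins $l$ for which $|\sigma_{[0,t)}(l)|$ is minimal;
\item[(P)] there is $t'>t$ such that the image under $\sigma_{[t,t')}$ of every cycle of $H_{t'}$ contains all segments of $H_t$.
\end{enumerate}
These directive words are growing.
\end{theorem}

For $K=1$ there is a single shape, with a single join, and one recovers the Sturmian morphisms.

\subsection{Evolution of Rauzy graphs}

A \emph{graph of order $n$} has words of length $n+1$ as edges, each going from its prefix to its suffix of length $n$. We require it to be strongly connected and not a cycle. The label of an edge is its last letter. A \emph{successor} of such a graph $G$ is a graph of order $n+1$ whose vertices are the edges of $G$.

A vertex of $G$ is \emph{bispecial} if both its degrees are at least 2. Replace each bispecial vertex by a join and a fork linked by an edge with empty label, and erase the vertices with both degrees 1. This gives \emph{the shape of $G$}. For a segment $a$, let $w(a)$ be its label. For a join $l$, let $w(l)$ be the corresponding vertex of $G$ followed by the label of the stem. Thus $|w(l)|\ge n$, with equality exactly when $l$ comes from a bispecial vertex.

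\begin{lemma}\label{lem:evol}
If $G$ has no bispecial vertex, it has a unique successor, with the same shape and the same map $w$. Otherwise its successors correspond to the explosions of the set of joins coming from bispecial vertices. The shape of the successor is the result of the explosion, and its map is $w'=w\circ\sigma$.
\end{lemma}

\begin{proof}
The edges of a successor $G'$ are pairs of consecutive edges of $G$. So $G'$ is given by choosing, at each vertex $v$, a set $E_v$ of pairs in which all incoming and outgoing edges of $v$ appear, in such a way that the result is strongly connected and not a cycle. There is no choice unless $v$ is bispecial.

Stretch each vertex $e$ of $G'$ into an edge $e^-\to e^+$, and let this edge carry the last letter of $e$ in place of the edges entering $e$. The shape is unchanged. The stretched graph is $G$ with each vertex $v$ replaced by the bipartite graph $E_v$. If $v$ is not bispecial, this bipartite graph is a star, which gives back $v$ after erasing. If $v$ is bispecial, the replacement is the one defining an explosion.

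Forks of $G'$ are of the form $e^+$, so a segment has the same label as its projection. A join is of the form $f^-$, and the word $f$ is the initial vertex $v$ of $f$ followed by the label of $f$. Hence $w'(f^-)$ is $v$ followed by the label of the projected stem, which is $w(\sigma(f^-))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Consider sequences $(G_n)_{n\in\N}$ where $G_n$ has order $n$ and excess at most $K$, and $G_{n+1}$ is a successor of $G_n$. The Rauzy graphs of a member of $\C_K$, whose edges are its factors, form such a sequence. Conversely, the vertices of such a sequence are the factors of a subshift $X$ with $1\le s_X\le K$.

These sequences correspond to the paths from a rose that satisfy (L). Indeed, the shape of $G_0$ is a rose, whose segments we identify with the letters and whose join $l_0$ has $w(l_0)$ empty. Suppose that $G_n$ has shape $H_t$, with
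\[
\sigma_{[0,t)}(a)=w(a)\quad\text{and}\quad\sigma_{[0,t)}(l)=l_0\,w(l)
\]
for all segments $a$ and joins $l$. By Lemma~\ref{lem:evol}, nothing changes until the order $n_t=\min_l|w(l)|$. At that order the successors are given by the explosions allowed by (L), and the two formulas pass to $t+1$.

We now show that $X$ is minimal if and only if (P) holds. Each $x\in X$ follows a two-sided path in $G_{n_{t'}}$, and this path contains a cycle. Under (P), its projection uses all edges of $G_{n_t}$, so $x$ contains all factors of length $n_t+1$. Thus $X$ is minimal. Conversely, if $X$ is minimal, choose $t'$ such that each factor of length $n_{t'}$ contains all factors of length $n_t+1$. Then each cycle of $G_{n_{t'}}$ projects onto all edges of $G_{n_t}$. A segment is determined by its first edge, so (P) holds.

Assume now that $X$ is minimal. The label of a segment is a factor of $X$, because its interior vertices have a unique right extension. The longest segment of $G_{n_t}$ has length at least $p_X(n_t+1)/2K$. So the generated subshift is non-empty and contained in $X$, hence equal to $X$. Finally, by (P) and Fact~\ref{fact:desub}, all segments of $H_t$ occur in the subshift of level $t$. Hence the directive word is growing.
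\end{proof}

\subsection{Decomposition of the morphisms}

\begin{proposition}\label{prop:two}
There are two endomorphisms $\pi,\kappa$ on $12K$ letters such that each label of $\G_K$, restricted to segments, is the restriction of a product of $\pi$ and $\kappa$.
\end{proposition}

\begin{proof}
Put $e=4K$ and take the alphabet $\Z/3e\Z$. Let $\pi(i)=i+1$. Let $\kappa$ send $0$ to the word $01$, exchange $e$ and $e+1$, send $2e$ to $2e+1$, and fix the other letters. For $0\le j\le e-2$, the conjugates of $\kappa$ by $\pi^j$, $\pi^{j-e}$ and $\pi^{j-2e}$ preserve $\{0,\dots,e-1\}^*$. They act on it as $j\mapsto j\,(j+1)$, as the exchange of $j$ and $j+1$, and as $j\mapsto j+1$. On these $e$ letters we thus get all permutations and all morphisms $D_{i,j}:i\mapsto ij$ and $M_{i,j}:i\mapsto j$, $i\ne j$.

Number the segments of each shape by integers in $[0,2K)$. If $\sigma(a)=c_1\cdots c_r$ and $i=a+2K$, then $M_{i,c_1}D_{i,c_2}\cdots D_{i,c_r}$ sends $i$ to $\sigma(a)$ and fixes the other letters. Take the product of these morphisms over all $a$, and compose it on the right with the permutation exchanging each $a$ with $a+2K$.
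\end{proof}

Restricting each factor to the letters actually needed gives a directive word generating the same subshift.

\section{Pumping in directive words}\label{sec:pump}

In this section $\Sigma$ is an alphabet containing $0$, and its other letters are called \emph{marks}. A \emph{run} is an occurrence of a possibly empty block of $0$'s between two consecutive marks. Two words or sequences are \emph{similar} if one is obtained from the other by changing the lengths of maximal non-empty blocks of $0$'s to other positive values.

\subsection{Derivations and variants}

\begin{definition}
A \emph{derivation} consists of alphabets $B_0,\dots,B_n$, colours $q_0,\dots,q_n$, a possibly erasing morphism $\psi_0:B_0^*\to\Sigma^*$ and morphisms $\rho_t:B_{t+1}^*\to B_t^*$, $0\le t<n$, such that each letter of $B_t$ occurs in some $\rho_t(b)$. We put $\psi_t=\psi_0\rho_0\cdots\rho_{t-1}$. It has \emph{size at most $d$} if the $B_t$ use at most $d$ letters in all, there are at most $d$ colours, and the images of letters under $\psi_0$ and the $\rho_t$ have length at most $d$.

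We view \emph{step $t$} as an edge from $(q_t,B_t)$ to $(q_{t+1},B_{t+1})$. A \emph{variant} is a path $t_1,\dots,t_r$ of steps from $(q_0,B_0)$ to $(q_n,B_n)$, and its morphism is $\psi'=\psi_0\rho_{t_1}\cdots\rho_{t_r}$. It is \emph{faithful} if $\psi'(b)$ is similar to $\psi_n(b)$ for all $b\in B_n$.
\end{definition}

\begin{remark}\label{rem:colour}
In the applications, the steps come from the edges of an accepting path and $q_t$ contains the current vertex. A variant therefore gives another accepting path. We also put in $q_t$ some finite information about the morphism composed so far, always such that the information at time $t+1$ is determined by that at time $t$ and by step $t$. By induction, the morphisms composed along a variant carry the information prescribed by the colours.
\end{remark}

\subsection{Registers}

Fix a derivation of size at most $d$. A letter $b\in B_t$ is \emph{marked} if $\psi_t(b)$ contains a mark. An unmarked letter has one \emph{register}, whose value is $|\psi_t(b)|$. A marked letter has two, whose values are the lengths of the initial and final blocks of $0$'s of $\psi_t(b)$. The row vector $v_t$ of these at most $2d$ values satisfies $v_{t+1}=v_tM_t$. The matrix $M_t$ has entries in $\{0,\dots,d\}$ and depends only on $\rho_t$ and on the set of marked letters.

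Step $t$ is \emph{merging} if some $\rho_t(b)$ contains at least two occurrences of marked letters. An interval of times $[t,t']$ is \emph{quiet} if none of the steps $t,\dots,t'-1$ is merging.

Fix $b^*\in B_n$ and put $W_t=\rho_t\cdots\rho_{n-1}(b^*)$, so that $\psi_n(b^*)=\psi_t(W_t)$. A run of this word is \emph{created} at step $t$ if its two marks come from the same position of $W_{t+1}$ and from different positions of $W_t$. That step is merging, and the length of the run is a linear form in $v_t$ with coefficients in $\{0,\dots,d\}$. Every run of length at least $d$ is created at some step.

Fix also a set $U$ of created runs. A register at time $t$ is \emph{active} if it is non-zero and has a non-zero coefficient in the length, expressed in terms of $v_t$, of some run of $U$ created at step $t$ or later. The lengths of the runs of $U$ can be computed using only active registers. The \emph{transfer matrix} of a quiet interval is the product of its matrices $M_s$ restricted to active registers. Since no run is created in a quiet interval, these restricted matrices have no zero row and no zero column.

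\begin{lemma}\label{lem:bounded}
Suppose that the words $\psi_n(b)$, $b\in B_n$, contain at most $g$ marks in all. Let a run of $U$ be created at step $t'\ge t$, and let $h\ge d$ bound the entries of the transfer matrices of all quiet intervals in $[t,t']$. Then the length of the run is a linear form in $v_t$ with integer coefficients in $[0,(2dh)^{2g+2}]$.
\end{lemma}

\begin{proof}
The total number of occurrences of marked letters in the words $\rho_s\cdots\rho_{n-1}(b)$ is at most $g$. As $s$ decreases, it never decreases, and it increases at each merging step. So there are at most $g$ merging steps. The linear form is thus a product of at most $2g+2$ matrices of dimensions at most $2d$ with entries at most $h$.
\end{proof}

\subsection{A pumping lemma}

\begin{lemma}\label{lem:pump}
There are integers $h\ge d$ and $1\le\Lambda_1\le\Lambda_2\le\cdots$, depending only on $d$, with the following property. Suppose that the transfer matrix $P$ of a quiet interval has an entry greater than $h$. Then for each $N\ge1$ its steps can be replaced by another path, with matrix $P_N$, so that:
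\begin{enumerate}
\item $\Lambda_N^{-1}P\le P_N\le\Lambda_NP$ entrywise;
\item each entry of $P_N$ is constant or strictly increasing in $N$, and some entry is strictly increasing;
\item after such replacements in any family of disjoint intervals, each $\psi_s(b)$, for $s$ not interior to these intervals, is replaced by a similar word. In particular the variant is faithful. The lengths of the runs of $U$ are computed as before, with $P_N$ in place of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[t,t']$ be the interval. The \emph{refined colour} of $s\in[t,t']$ consists of $q_s$, $B_s$, the set of marked letters, the sets of non-zero and of active registers, and the map sending a marked $b\in B_s$ to the unique marked letter of $\rho_t\cdots\rho_{s-1}(b)$. The number of refined colours is bounded in terms of $d$.

Consider paths made of steps of the interval, matched according to refined colours, from the refined colour of $t$ to that of $t'$. Along such a path, the marked letters, the non-zero registers and the above map are those prescribed by the refined colours. Moreover, the active registers evolve by the restricted matrices. So any such replacement satisfies (3).

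Among these paths with matrix $P$, take a shortest one. Put $D=2d$. By Ramsey's theorem there is $r_0$, depending only on $d$, such that any $r_0$ consecutive steps contain $2D+1$ consecutive loops at one refined colour, whose matrices $Q_1,\dots,Q_{2D+1}$ have the same support $E$, with $E\circ E=E$ as a relation. (Colour a pair of positions by their refined colours and by the support of the product between them.) Put $h=(2d^2)^{r_0}$. Our path then has more than $r_0$ steps, so it contains such loops, with entries at most $h$.

We claim that some $Q_i$ has unbounded powers. Suppose not. Then $Q_i(c,c)\le1$ for all $i$ and $c$. Furthermore,
\begin{equation}\label{eq:E}
(c,c),\ (c,c'),\ (c',c')\in E\quad\Longrightarrow\quad c=c',
\end{equation}
since otherwise $Q_i^N(c,c')\ge N$. A non-zero term of $Q_1\cdots Q_{2D+1}$ is indexed by a chain $c_0,\dots,c_{2D+1}$ whose consecutive pairs are in $E$. Some register $c$ is repeated among $c_0,\dots,c_D$, and some $c'$ among $c_{D+1},\dots,c_{2D+1}$. Transitivity and~\eqref{eq:E} give $c=c'$, and then $c_D=c_{D+1}=c$. So the middle factor of the term is $Q_{D+1}(c,c)=1$. In the same way, a non-zero term of the product with $Q_{D+1}$ omitted has $(c_D,c_D)\in E$, so the factor $Q_{D+1}(c_D,c_D)=1$ can be inserted in it. Hence deleting the middle loop does not change $P$. This contradicts the choice of the path and proves the claim.

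Let $Q=Q_i$ have unbounded powers. By successive extractions, choose exponents $e_1<e_2<\cdots$ along which each entry of $Q^{e_N}$ is constant or strictly increasing, and some entry is strictly increasing. Traverse the loop $e_N$ times instead of once. As the other factors have no zero row or column, (2) holds. All powers of $Q$ have support $E$, and $Q$ lies in a finite set depending only on $d$. Choosing the exponents as a function of $Q$ gives (1).
\end{proof}

We call such an interval \emph{large}, and we say that it is \emph{pumped} with parameter $N$.

\begin{corollary}\label{cor:pump}
Pumping $R$ disjoint large intervals with parameters at most $N$ multiplies the length of each run of $U$ by a factor between $\Lambda_N^{-R}$ and $\Lambda_N^R$. As a function of one parameter, this length is constant or strictly increasing, and which case occurs does not depend on what is done to the other intervals. In the second case we say that the interval \emph{moves} the run. Each large interval moves some run of $U$, and no run created before it.
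\end{corollary}

\begin{proof}
The length is a sum of non-negative terms. Each term contains exactly one entry of the matrix of each interval that precedes the creation of the run. By (1), the set of non-zero terms never changes. By the definition of active registers, each non-zero entry occurs in a non-zero term for some run of $U$.
\end{proof}

\section{Finite-state conditions do not describe $\C_K$}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Let $K\ge2$. If a finite-state condition accepts a growing directive word of every member of $\C_K$, then it accepts a directive word whose subshift satisfies $s(n)>K$ for some $n$.
\end{theorem}

Let $c_1,\dots,c_K$ be the marks, with indices modulo $K$. For $x\ge1$, put $V=c_2^{x+2}\cdots c_K^{x+2}$. Let $Y_x$ be the subshift obtained from a fixed Sturmian subshift by applying
\[
\eta:\quad 0\mapsto c_1^xV,\qquad 1\mapsto c_1^{x+2}V.
\]
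For $y\ge1$, let $X_{x,y}$ be obtained from $Y_x$ by applying $\xi:c_1\mapsto c_10^{y+1}$, $c_i\mapsto c_i0^y$ for $i\ne1$. It is minimal and aperiodic.

\begin{lemma}\label{lem:tight}
The subshift $X_{x,y}$ belongs to $\C_K$ if and only if $x>y$.
\end{lemma}

\begin{proof}
For $n\le y$ the only right special factor is $0^n$, with $K+1$ extensions. For $n=y+1$ they are $0^{y+1}$ and the $c_i0^y$, $i\ne1$, with two extensions each. So $s(n)=K$ for $n\le y+1$. The bispecial factors of length greater than $y$ are the words $0^y\xi(v)$ with $v$ non-empty and bispecial in $Y_x$, and $m(0^y\xi(v))=m(v)$.

If $v$ contains two distinct letters, then $v=c_1^xV\eta(v')c_1^x$ for a Sturmian bispecial factor $v'$, and $m(v)=m(v')=0$. Among the powers of a letter, $c_1^x$ has order $1$, each $c_i^{x+1}$ has order $-1$, and the others have order $0$. By~\eqref{eq:special}, we have $s\le K$ exactly when the increase does not come before the first decrease. This means $x(y+2)\ge(x+1)(y+1)$, that is, $x>y$.
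\end{proof}

\begin{lemma}\label{lem:rigid}
Let $X'$ be a non-empty subshift whose elements are obtained from elements of $Y_x$ by inserting a non-empty run after each letter. Suppose that the lengths of these runs are $1$ modulo $3$ after $c_1$, and $0$ modulo $3$ after the other letters. If $s_{X'}\le K$, then $X'=X_{x,r}$ for some $r$.
\end{lemma}

\begin{proof}
The \emph{reduced length} of a run is its length, minus 1 if it follows $c_1$. Let $r$ be the least reduced length. If it is the only one, we are done. Otherwise, let $F$ be the set of pairs of marks that surround a run of reduced length $r$, and $F'$ the set of those that surround a run of reduced length at least $r+3$. Both are non-empty. Their union consists of the pairs $(c_i,c_i)$ and $(c_i,c_{i+1})$, which are the edges of a bipartite cycle of length $2K$. Let $\alpha$ and $\beta$ be the numbers of left and right vertices incident to $F'$.

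We count right extensions at length $r+2$. The word $0^{r+2}$ has $\beta+1$ of them. The $K$ words $c_10^{r+1}$ and $0c_i0^r$, $i\ne1$, have $\#F+\alpha$ of them in all. Hence
\[
s_{X'}(r+2)\ge\#F+\alpha+\beta-K.
\]
If $F'$ is the whole cycle, then $\alpha+\beta=2K$ and $\#F\ge1$. Otherwise $F'$ is a forest, so $\alpha+\beta\ge\#F'+1$, while $\#F+\#F'\ge2K$. In both cases $s_{X'}(r+2)>K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $y$ be a large multiple of 3 and let $\sigma$ be an accepted growing directive word of $X_{y+1,y}$. Let $B_t$ be the set of letters occurring in $X_\sigma^{(t)}$, let $\rho_t$ be the restriction of $\sigma_t$, and let $\psi_0$ be the identity. Stop at the first time $n$ at which some $\psi_n(b^*)$ contains two marks. The colour records the vertex of the accepting path, the marked letters and the registers modulo 3. This derivation has size at most some $d$ independent of $y$. By the choice of $n$, each $\psi_n(b)$ contains at most $d$ marks.

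Let $U$ consist of one run of $\psi_n(b^*)$. Its length is at least $y$, so for large $y$ Lemma~\ref{lem:bounded} shows that there is a large interval. Pump it until this run is longer than $y+1$. By Remark~\ref{rem:colour} and Fact~\ref{fact:desub}, we get an accepted directive word whose subshift $X'$ consists of the shifts of $\psi'(X_\sigma^{(n)})$. The variant is faithful. It preserves the lengths of all runs modulo 3, since they are given by the same linear forms in registers with the same residues. If $s_{X'}\le K$, Lemma~\ref{lem:rigid} gives $X'=X_{y+1,r}$ with $r\ge y+1$. This contradicts Lemma~\ref{lem:tight}.
\end{proof}

\section{Finite-state conditions and linear complexity}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a subshift $X\in\C_4$ over $\{0,1\}$ with the following property. Every finite-state condition that accepts a growing directive word of $X$ also accepts a directive word $\sigma$ with $\limsup_n p_{X_\sigma}(n)/n=+\infty$.
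\end{theorem}

The subshift will contain many long runs whose lengths satisfy no small linear relation. A bounded number of registers cannot store all these lengths, so any derivation has many large intervals. We show that pumping them makes $p(n)/n$ large, and we then repeat this at infinitely many scales.

\subsection{Staircase morphisms}

Let $m\ge2$ and $\theta,y\ge1$ be integers. For $1\le i\le m$, put $k_i=9^i\theta$ and $a_i=k_i(y+1)$, and choose an integer $x_i\in[3a_i,4a_i]$. With $u=0^y1$, put
\[
\tau(1)=(0^{x_m}1u^{k_m})\,(0^{x_{m-1}}1u^{k_{m-1}})\cdots(0^{x_1}1u^{k_1})\,1.
\]
The position of the first $1$ is the \emph{hole}, and $\tau(0)$ is obtained by writing $0$ in the hole. We call $\tau$ a \emph{staircase morphism}. Runs of length $y$ are \emph{short} and longer ones are \emph{long}. In a product of words $\tau(c)$, the factor $11$ occurs only at their ends.

\begin{lemma}\label{lem:four}
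Every sequence of staircase morphisms generates a member of $\C_4$.
\end{lemma}

\begin{proof}
Let $Y_k$ be the subshift of level $k$. It is minimal by weak primitivity. The images of $0$ and $1$ under a product of many of the morphisms are distinct, have equal length and have a long common prefix. So $Y_k$ has right special factors of all lengths.

Write $\tau$ for the morphism from $Y_{k+1}$ to $Y_k$, and put $\ell=|\tau(0)|$ and $x_0=0$. Let $w$ be a right special factor of $Y_k$ of length $n$. If $w$ contains $11$, its position modulo $\ell$ is determined, so it ends just before a hole. Then $n>x_m$, and $w$ is determined by the letters in its holes, which form a right special factor of $Y_{k+1}$. Including the word $10^{x_m}$ in this family, we get at most $s_{Y_{k+1}}(\lfloor n/\ell\rfloor)$ words for $n>x_m$, and none for $n\le x_m$.

Suppose that $w$ is not in this family. It contains no complete long run, since such a run determines all that follows up to the next $11$. So $w=0^n$, or $w=0^j1u^k0^r$ where $r$ is the length of a run and is not the greatest such length. The possibilities are as follows.
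\begin{enumerate}
\item[(a)] $w=0^n$. Then $n\le x_m+y$.
\item[(b)] $j\le y$ and $r=y$. Then $n\le a_m+y$.
\item[(c)] $j\le y$ and $r=x_i$ with $0\le i<m$. Since $w1$ occurs, $k\le k_{i+1}$. So $x_i<n\le x_i+a_{i+1}+y+1$.
\item[(d)] $j>y$. Then $w$ starts in the long run preceding a maximal sequence of short runs. The number of these short runs determines the run that follows them. So this number must be $k$ at one occurrence of $w$ and greater than $k$ at another, and $r$ is determined by $k$. Thus $k=k_i$ with $i<m$, or $k=k_m-1$, in which case we put $i=m$. We get $j\le x_i$ and $a_i<n\le a_i+x_i+y+1$.
\end{enumerate}
The intervals in (c) are pairwise disjoint, and so are those in (d). Hence each of the four cases gives at most one word of each length. Cases (b) and (c) do not occur for $n>x_m$, and no case occurs for $n\ge\ell$. Therefore $s_{Y_k}(n)\le4$ for $n<\ell$, and $s_{Y_k}(n)\le s_{Y_{k+1}}(\lfloor n/\ell\rfloor)$ for $n\ge\ell$. We conclude by induction on $n$, for all levels at once.
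\end{proof}

\subsection{The critical step}

\begin{proposition}\label{prop:crit}
For each $d\ge1$ there is a staircase morphism $\tau$ with $y>d$ and the following property. Let $\mu$ be the number of $1$'s in $\tau(1)$. Consider a derivation of size at most $d$ over $\{0,1\}$ in which each $\psi_n(b)$ contains at most $2d\mu$ marks and some $\psi_n(b^*)$ contains $\tau(0)$ or $\tau(1)$. Let $z\in B_n^\Z$ contain $b^*$, with $\psi_n(z)$ infinite on both sides. Then for some faithful variant and some $\ell\ge1$, the sequence $\psi'(z)$ has more than $d\ell$ factors of length $\ell$.
\end{proposition}

\begin{proof}
\emph{Choice of the parameters.} Take $h$ and $\Lambda_N$ from Lemma~\ref{lem:pump}. Put
\begin{gather*}
R=4d+1,\qquad T=2R^2+R,\qquad m_0=(3d+1)T^{5d+1},\qquad m=2(5d+1)^d(m_0+1)+1,\\
\nu_0=1,\qquad\nu_r=\nu_{r-1}+\bigl\lceil6d\,(2R\log_2\Lambda_{\nu_{r-1}}+2)\bigr\rceil,\qquad\Lambda=(\Lambda_{\nu_R})^R,\qquad\theta=6\Lambda^2.
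\end{gather*}
This determines the $k_i$ and $\mu$. Put $g=2d^2\mu$ and $\Gamma=(2d)!\,(2dh)^{2d(2g+2)}$, and take $y>(2\Gamma+1)^m$. Choose the $x_i\in[3a_i,4a_i]$ one after the other so that they satisfy no non-trivial linear relation with integer coefficients in $[-\Gamma,\Gamma]$. This is possible because each choice must avoid at most $(2\Gamma+1)^m$ values.

\smallskip
\emph{Blocks and pieces.} Fix an occurrence of $\tau(0)$ or $\tau(1)$ in $\psi_n(b^*)$. For each even $i$ with $2\le i<m$, it contains the \emph{block}
\[
1\,0^{x_i}\,1\,u^{k_i}\,0^{x_{i-1}}\,1.
\]
The two long runs of a block are its \emph{head} and its \emph{tail}. Its \emph{closing step} is the last step that creates one of its runs. It is \emph{open} at time $t$ if its closing step is at least $t$, that is, if it does not come from a single position of $W_t$.

The letters of $W_t$ cut each open block into non-empty \emph{pieces}. We record a piece as a letter $b\in B_t$ together with an interval of positions in $\psi_t(b)$. A piece is either all of $\psi_t(b)$, or a suffix of $\psi_t(b)$ that is a proper prefix of a block, or a prefix of $\psi_t(b)$ that is a proper suffix of a block. In the second case it starts at the last mark of $\psi_t(b)$, or at the mark that opens the last long run of $\psi_t(b)$. The third case is symmetric. This has three consequences.
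\begin{enumerate}
\item[(i)] At each time there are at most $5d$ pieces.
\item[(ii)] At each time at most $d$ open blocks have a head that is already created. Indeed, such a head is the last long run of some $\psi_t(b)$.
\item[(iii)] At most $(5d+1)^d$ blocks have a given closing step $t$. Indeed, they are distinct words, each made of at most $d$ pieces at time $t$.
\end{enumerate}
By (iii), we can select blocks numbered $0,\dots,m_0$ with closing steps $e_0<\cdots<e_{m_0}$.

The \emph{period} of a set of blocks $J=\{j+1,\dots,j'\}$ is the set of times $t$ with $e_j<t\le e_{j'}$. Its \emph{width} is the maximum, over this period, of the number of pieces of the open blocks of $J$. Start with $\{1,\dots,m_0\}$ and cut it into $T$ consecutive parts of equal size. If some part has smaller width, start again with that part. By (i), this happens at most $5d$ times. We end with a set $J$ cut into \emph{groups} $J_1,\dots,J_T$, each with at least $3d+1$ blocks and with the same width as $J$. So the period of each $J_\alpha$ contains a time $t_\alpha$ such that
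\begin{equation}\label{eq:pieces}
\text{at time $t_\alpha$, each piece of an open block of $J$ is a piece of an open block of $J_\alpha$.}
\end{equation}
Let $U$ be the set of all runs of the blocks of $J$.

\smallskip
\emph{The period of each $J_\alpha$ contains a large interval $I_\alpha$.} At the first time $t$ of this period, all blocks of $J_\alpha$ are open. By (ii), at least $2d+1$ of their heads are created at step $t$ or later. If there were no large interval, Lemma~\ref{lem:bounded} would express these $2d+1$ lengths as linear forms in at most $2d$ registers, with coefficients at most $(2dh)^{2g+2}$. By Cramer's rule they would satisfy a non-trivial relation with integer coefficients in $[-\Gamma,\Gamma]$, which is excluded.

\smallskip
\emph{For $\alpha<T$, the interval $I_\alpha$ moves a run of $J_\alpha\cup J_{\alpha+1}$.} By Corollary~\ref{cor:pump}, it moves a run of some block of $J_\beta$ with $\beta\ge\alpha$. Suppose that $\beta>\alpha+1$. Pump only $I_\alpha$ and let its parameter tend to infinity. The block is open at time $t_{\alpha+1}$, which comes after $I_\alpha$, and its length is unbounded. So one of its pieces at that time has unbounded length. (Pieces are delimited by marks or by the ends of $\psi_t(b)$, so they make sense in the variant.) By~\eqref{eq:pieces}, some block of $J_{\alpha+1}$ has unbounded length, and one of its runs is moved.

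\smallskip
Suppose now, for a contradiction, that $\psi'(z)$ has at most $d\ell$ factors of length $\ell$ for all faithful variants and all $\ell\ge1$. Then, for each integer $q\ge1$,
\begin{equation}\label{eq:dyadic}
\text{the runs of $\psi'(z)$ have at most $6d$ distinct lengths in $[q,2q)$.}
\end{equation}
Indeed, each such run, with its two marks, can be placed at $2q$ or more positions in a window of length $4q$. There are at most $4dq$ factors of that length, and each contains at most three such runs.

In a variant, we keep calling a run short or long according to its original length. If $R$ of the intervals $I_\alpha$ are pumped with parameters at most $\nu_R$, Corollary~\ref{cor:pump} and $x_i\ge\theta y$ show that
\begin{equation}\label{eq:sizes}
\text{short runs of $U$ have length at most $\Lambda y$, and long ones at least $6\Lambda y$.}
\end{equation}
Let $f(\alpha)$ be the least $\beta$ such that $I_\alpha$ moves a short run of $J_\beta$, with $f(\alpha)=\infty$ if there is none. We have $f(\alpha)\ge\alpha$.

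\smallskip
\emph{Case 1: $f$ takes at least $R$ finite values.} Choose $\alpha_1,\dots,\alpha_R$ with $f(\alpha_1)<\cdots<f(\alpha_R)<\infty$. Choose a block $Z_r\in J_{f(\alpha_r)}$ and a short run of $Z_r$ moved by $I_{\alpha_r}$. The interval $I_{\alpha_r}$ moves no short run of $Z_1,\dots,Z_{r-1}$. We pump these $R$ intervals. The parameters $N_r\le\nu_r$ are chosen successively, so that the length $y_r$ of the chosen run of $Z_r$ differs from the lengths of all short runs of $Z_1,\dots,Z_{r-1}$.

To see that this is possible, suppose $N_1,\dots,N_{r-1}$ chosen. The lengths to avoid do not depend on $N_r,\dots,N_R$, so we may compute them with these parameters equal to 1. They lie in $[y/\lambda,\lambda y]$ with $\lambda=(\Lambda_{\nu_{r-1}})^R$. By~\eqref{eq:dyadic} there are fewer than $\nu_r$ of them. As $y_r$ is strictly increasing in $N_r$, some $N_r\le\nu_r$ is suitable. Later choices do not affect the short runs of $Z_1,\dots,Z_r$.

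Put $\ell=\Lambda y+2$. The first occurrence of $10^{y_r}1$ in $Z_r$ is contained in at least $\ell$ windows of length $2\ell$. By~\eqref{eq:sizes}, they all lie inside $Z_r$. The word in such a window determines $r$, as the greatest index for which it contains $10^{y_r}1$. The first occurrence of that factor then determines the position of the window. We get $R\ell>2d\ell$ factors of length $2\ell$, a contradiction.

\smallskip
\emph{Case 2: $f$ takes fewer than $R$ finite values.} Since $T=2R^2+R$, there are $2R$ consecutive indices $\beta,\dots,\beta+2R-1$ in $[1,T]$ that are not values of $f$. The intervals with these indices move no short run of the groups with these indices. So for $0\le r<R$, the interval $I_{\beta+2r}$ moves the head or the tail of a block $Z_r\in J_{\beta+2r}\cup J_{\beta+2r+1}$. We may assume that it is the head for at least $2d+1$ values of $r$, the other case being symmetric.

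Pump these $R$ intervals with a common parameter $N$. The short runs of the $Z_r$ do not depend on $N$ and the long ones do not decrease, so they satisfy~\eqref{eq:sizes} for all $N$. Let $w_r$ be the part of $Z_r$ between its head and its tail, followed by $0^{\Lambda y+1}$. The words $w_r$ start with $1$ and do not depend on $N$. None is a prefix of another, because the $k_i$ are distinct. Let $\ell$ be their maximal length, and take $N$ so large that the moved heads have length at least $\ell$. For each of the $2d+1$ values of $r$ and each $j\in\{1,\dots,\ell\}$, some factor of length $2\ell$ starts with $0^jw_r$. These $(2d+1)\ell$ factors are distinct, a contradiction.
\end{proof}

\subsection{Decoders}

We define the subshift of Theorem~\ref{thm:main} inductively. Given $\tau_0,\dots,\tau_{k-1}$, put $L_k=|\tau_{[0,k)}(0)|$ and $d_k=2^{L_k^2}$. Let $\tau_k$ be given by Proposition~\ref{prop:crit} for $d=d_k$. Put $Y_k=X_\tau^{(k)}$ and $X=Y_0$. By Lemma~\ref{lem:four}, $X\in\C_4$.

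To apply the proposition repeatedly, we must make sure that pumping at one level leaves the higher levels readable. A \emph{decoder} is a finite deterministic automaton, with partial transition function, in which each transition outputs at most one letter and each cycle has non-empty output. It \emph{decodes} a set $Z$ of sequences into a set $Y$ if each element of $Z$ labels a two-sided path whose output is, up to a shift, in $Y$. Decoders are composed by taking the product of their sets of states. A finite prefix code whose words are labelled by letters has an obvious decoder, whose states are the proper prefixes of its words. In particular, for $j\le k$, the subshift $Y_j$ is decoded into $Y_k$ with at most $2L_k$ states. We call a subshift \emph{decodable} if it is decoded into some $Y_j$.

\begin{lemma}\label{lem:step}
Consider an accepting path of a finite-state condition whose label $\sigma$ is growing and generates a decodable subshift. Let $r,t_0\ge1$. One can replace a finite part of the path after time $t_0$ so as to get an accepting path whose label $\sigma'$ has the same two properties, and such that
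\begin{enumerate}
\item $X_{\sigma'}$ and $X_\sigma$ have the same factors of length at most $r$;
\item $p_{X_{\sigma'}}(\ell)>r\ell$ for some $\ell\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all large $k$, some decoder $\T$ with $P=O(L_k)$ states decodes $X_\sigma$ into $Y_k$. Here and below, the implied constants do not depend on $k$.

For $t\ge t_0$, consider an element of $X_\sigma^{(t)}$ together with a path of $\T$ that reads its image under $\sigma_{[0,t)}$ and has output in $Y_k$. Replace each letter $a$ by $(s,a)$, where $s$ is the state in which the path starts reading the image of this letter. Let $\Omega_t$ be the set of sequences so obtained, and $B_t$ the set of their letters. Let $\psi_t(s,a)$ be the output of $\T$ when it reads $\sigma_{[0,t)}(a)$ from $s$. The morphism $\sigma_t$ lifts to $\rho_t:B_{t+1}^*\to B_t^*$, with $\psi_{t+1}=\psi_t\rho_t$. By Fact~\ref{fact:desub}, $\Omega_t$ consists of the shifts of $\rho_t(\Omega_{t+1})$.

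The colour at time $t$ records the vertex of the accepting path and, for each $a\in A_t$, the following data about $\sigma_{[0,t)}(a)$: the partial map it induces on the states of $\T$, and its prefixes, suffixes and factors of length at most $r$. There are $(P+1)^{O(P)}$ colours. So, for large $k$, these data form derivations of size at most $d_k$ starting at time $t_0$. We fix such a $k$ with $d_k\ge rP^2$.

Any $P$ consecutive transitions of $\T$ produce some output. As $\sigma$ is growing, the words $\psi_t(b)$ are factors of $Y_k$ of unbounded length. Let $n$ be the first time at which some $\psi_n(b^*)$ contains $\tau_k(0)$ or $\tau_k(1)$. We have $n>t_0$, since these two words are longer than $d_k$. A factor of $Y_k$ containing neither of them has fewer than $2\mu$ marks, where $\mu$ refers to $\tau_k$. So each $\psi_n(b)$ has at most $2d_k\mu$ marks. Apply Proposition~\ref{prop:crit} to some $z\in\Omega_n$ containing $b^*$.

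The variant gives an accepting path, whose label $\sigma'$ is $\sigma$ with the first $n$ morphisms replaced by others, of product $\varphi$. Hence $\sigma'$ is growing and $X_{\sigma'}$ consists of the shifts of $\varphi(X_\sigma^{(n)})$. By Remark~\ref{rem:colour}, $\varphi$ has the same recorded data as $\sigma_{[0,n)}$, and $\psi'(s,a)$ is the output of $\T$ reading $\varphi(a)$ from $s$. This gives (1).

The sequence $\psi'(z)$ has more than $d_k\ell$ factors of some length $\ell$. Each is a prefix of the output of $\T$ on a factor of $X_{\sigma'}$ of length $P\ell$, read from one of the $P$ states. So $p_{X_{\sigma'}}(P\ell)>d_k\ell/P\ge rP\ell$, which gives (2).

Finally, $\T$ decodes $X_{\sigma'}$ into $\psi'(\Omega_n)$. For each $z'\in\Omega_n$, the sequence $\psi'(z')$ is similar to $\psi_n(z')\in Y_k$. Its runs have uniformly bounded length, since each run of $\psi_n(z')$ meets a bounded number of non-empty images of letters. So it is a product of words taken from a fixed finite set, each similar to $\tau_k(0)$ or $\tau_k(1)$. Each of these words ends with its only occurrence of $11$, so they form a prefix code. The number of $1$'s in a word tells which letter it comes from. Thus $X_{\sigma'}$ is decoded into $Y_{k+1}$.
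\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with an accepting path whose label $\sigma^1$ is growing and generates $X$. Put $r_0=t_0=\ell_0=1$. Given $\sigma^j$, let $r_j=\max(j,r_{j-1},\ell_{j-1})$, and let $F_j$ be the set of factors of $X_{\sigma^j}$ of length at most $r_j$. Choose $t_j>t_{j-1}$ so that the path visits an accepting vertex between times $t_{j-1}$ and $t_j$, and so that each word of $F_j$ occurs in some $\sigma^j_{[0,t)}(a)$ with $t\le t_j$. Lemma~\ref{lem:step}, applied with $r_j$ and $t_j$, gives $\sigma^{j+1}$ and $\ell_j$ with $p_{X_{\sigma^{j+1}}}(\ell_j)>j\ell_j$.

The paths converge to an accepting path. Let $\sigma$ be its label. By (1) in Lemma~\ref{lem:step}, the sets $F_j$ increase, and their union is closed under taking factors and extendable on both sides. Each of its words occurs in some $\sigma_{[0,t)}(a)$. So all these words are factors of $X_\sigma$, and $p_{X_\sigma}(\ell_j)>j\ell_j$ for all $j$.
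\end{proof}

\subsection{Final result}

Cassaigne's theorem and Theorems~\ref{thm:char}, \ref{thm:exact} and~\ref{thm:main} give the following answer to the $S$-adic conjecture for minimal subshifts.

\begin{theorem}\label{thm:final}
\leavevmode
\begin{enumerate}
\item An aperiodic subshift is minimal and has linear complexity if and only if, for some $K$, it is generated by a path of $\G_K$ that starts at a rose and satisfies {\rm(L)} and {\rm(P)}. The least such $K$ is $\max_n\,(p(n+1)-p(n))$.
\item The class $\C_K$ is described by a finite-state condition if and only if $K=1$.
\item There is no family of finite-state conditions, finite or infinite, such that all accepted words generate subshifts of linear complexity and each member of $\C_4$ has a growing directive word accepted by one of them.
\end{enumerate}
\end{theorem}

\begin{remark}
Restricting to weakly primitive directive words does not help in (3). One can add weak primitivity to the condition, and the subshift of non-linear complexity given by Theorem~\ref{thm:main} is then minimal.

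Three points are not settled here. We do not know whether Theorem~\ref{thm:main} holds with $\C_2$ or $\C_3$ in place of $\C_4$. We have not treated directive words that are not growing. Finally, Theorem~\ref{thm:char} uses up to $2K$ segments, whereas for $K=2$ the representations of~\cite{Ler14} need only three letters and are weakly primitive; we do not know the least number of letters for general $K$.
\end{remark}

\end{document}
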